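# Optimal rates in nonlinear regression and autoregression with Harris recurrent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the attainable rates of convergence in parametric nonlinear regression when the regressor is a positive recurrent or $\beta$-null recurrent Markov chain on a general state space. The errors may drive the chain, so nonlinear autoregression is included. The regression function need not be integrable or asymptotically homogeneous. We show that a rate is attainable if and only if Wu's sum of squared differences diverges along every parameter sequence beyond that rate. One estimator and one confidence region with finite sample coverage attain all such rates simultaneously, with no logarithmic loss and no knowledge of $\beta$. The results cover every model spanned by finitely many measurable functions and every identified analytic model of polynomial growth, and they extend to Markov likelihoods. Counterexamples show that least squares can be inconsistent in this setting, and that the characterization fails under Harris recurrence alone.

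## 1. Introduction

The subject of this paper is the model

$$
Y_t=g(X_t,\theta_0)+e_t,\qquad t=1,\ldots,n, \tag{1.1}
$$

where $\{X_t\}$ is a Harris recurrent Markov chain, $\{e_t\}$ is a martingale difference sequence, and $\theta_0$ is an interior point of a compact convex set $\Theta\subset\mathbb R^d$. The function $g$ is known, measurable in $x$ and continuous in $\theta$. The next state $X_{t+1}$ may depend on $e_t$. In particular, $X_t=(Y_{t-1},\ldots,Y_{t-p})$ gives a nonlinear autoregression. We ask how accurately $\theta_0$ can be determined.

Wu (1981) showed, for fixed regressors, that consistent estimation requires the divergence of

$$
D_n(\theta)=\sum_{t=1}^n\{g(X_t,\theta)-g(X_t,\theta_0)\}^2 \tag{1.2}
$$

at every $\theta\ne\theta_0$. For nonstationary regressors, rates have been derived one function class at a time. Park and Phillips (2001) and Chan and Wang (2015) treat integrable and asymptotically homogeneous functions of integrated processes. Li, Tjøstheim and Gao (2016) (hereafter LTG) treat the same two classes in the Markov framework of Karlsen and Tjøstheim (2001). They assume that the errors are independent of a scalar chain, and their rate for homogeneous functions uses a truncation level that depends on $\beta$. They leave open the choice of this level and the autoregressive case. Results with feedback exist for particular null recurrent models [Höpfner and Kutoyants (2003), Gao, Tjøstheim and Yin (2013)], and Liu and Li (2019) study consistency of least squares in autoregressions that are linear in $\theta$.

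Feedback is a real obstacle. Even in linear models, the general bound of Lai and Wei (1982) loses the logarithm of the largest eigenvalue of the design matrix. Such a loss cannot be removed for arbitrary adaptive designs [Khamaru et al. (2021), Lattimore (2023)]. Chen et al. (2026) show that, for $d>1$, no nontrivial scale-invariant bound holds without further assumptions. Sharp results for many independent trajectories use small-ball or local regularity conditions [Tu, Frostig and Soltanolkotabi (2022), Shekhtman et al. (2025)].

We show that recurrence with a positive index removes the obstacle. The attainable accuracy is described exactly by

$$
a(n)h(\theta)=O(1), \tag{1.3}
$$

where $a(n)$ is the order of the number of returns to a fixed set, and $h(\theta)$ is the expected value of the sum (1.2) over one excursion, truncated at one. Equivalently, Wu's condition is necessary and sufficient at every rate. No functional limit theorem, moment of the regressors or Fisher information for $\theta$ is involved. Since (1.3) depends only on $g$ and the law of the chain, an autoregression has the same attainable rates as a regression on the same chain with independent errors.

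The method draws on several earlier ideas. Estimation by pairwise tests goes back to Le Cam (1973) and Birgé (1983), and its combination with Vapnik–Chervonenkis (VC) classes to Yatracos (1985) and Baraud, Birgé and Sart (2017). Majority votes over blocks come from Lugosi and Mendelson (2020) and Lecué and Lerasle (2019), and Depersin (2020) applies VC bounds to such blocks. Our confidence region uses the sample splitting principle of Wasserman, Ramdas and Balakrishnan (2020). These methods concern independent data, and even there two-point testing rates need not be attainable [Compton and Valiant (2025)]. Our argument has two main steps. First, the loss over a block of excursions is essentially a linear function of a vector of fixed dimension, however long the block is. Second, when $\beta>0$, whatever the whole path can detect is already detected by a small fraction of its excursions.

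Section 2 sets out the Markov framework and the function classes, and Section 3 gives the main results. Section 4 contains the extension to likelihoods and the counterexamples. Examples and conclusions follow in Sections 5 and 6. All proofs are in the Appendix.

## 2. Preliminary results

### 2.1. Markov theory

Put $Z_t=(X_t,Y_t,X_{t+1})$ and $\mathcal F_t=\sigma(X_1,Z_1,\ldots,Z_{t-1})$. For a set $\mathbb C$ of states, let $T_1<T_2<\cdots$ be the times at which $X_t\in\mathbb C$. The $i$th *excursion* is $I_i=\{t:T_i\le t<T_{i+1}\}$. Let $N(n)=\#\{i\ge1:T_{i+1}\le n\}$, which is observable.

**Assumption 2.1.** (i) The conditional law of $Z_t$ given $\mathcal F_t$ is a fixed function of $X_t$. Moreover,

$$
\mathsf E(e_t\mid\mathcal F_t)=0,\qquad \mathsf E(e_t^2\mid\mathcal F_t)\le\sigma^2. \tag{2.1}
$$

(ii) The chain is Harris recurrent with invariant measure $\pi$. The set $\mathbb C$ satisfies $0<\pi(\mathbb C)<\infty$, and the chain of visits $\{X_{T_i}\}$ is uniformly ergodic.

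(iii) For some nondecreasing sequence $a(n)$, regularly varying with index $\beta\in(0,1]$, both $N(n)/a(n)$ and $a(n)/N(n)$ are $O_P(1)$.

**Remark 2.1.** In (ii), $\mathbb C$ may be any accessible atom. For a Harris recurrent autoregression with locally bounded $g$ and i.i.d. errors having a positive continuous density, it may be any cube $[-A,A]^p$, by Doeblin's condition. Part (iii) holds with $a(n)=n$ for positive recurrent chains. It holds with $a(n)\sim n^\beta L_s(n)$, $L_s$ slowly varying, for $\beta$-null recurrent chains; see (2.3) and (3.5) of LTG.

Let $\mathsf P_*$ be the law of the process when $X_1$ has distribution $\pi(\cdot\cap\mathbb C)/\pi(\mathbb C)$. Under $\mathsf P_*$ the excursions form a stationary sequence, and

$$
\mathsf E_*\sum_{t\in I_1}1\{X_t\in A\}=\pi(A)/\pi(\mathbb C). \tag{2.2}
$$

By (ii) and the strong Markov property, there is a geometrically decreasing sequence $\gamma_r$ with the following property.

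**(M)** Given $\mathcal F_{T_i}$, the law of the process from time $T_{i+r}$ onward is within $\gamma_r$ of $\mathsf P_*$ in total variation.

See Meyn and Tweedie (2009), Chapters 10 and 16, for (2.2) and uniform ergodicity.

### 2.2. Function classes

Define the loss, the excess loss and the discrepancy by

$$
\rho_t(\theta)=\{Y_t-g(X_t,\theta)\}^2,\qquad \Delta_t(\theta)=\rho_t(\theta)-\rho_t(\theta_0),\qquad \delta_t(\theta)=\{g(X_t,\theta)-g(X_t,\theta_0)\}^2.
$$

Their sums over a set $B$ of times are written $\rho(B,\theta)$, $\Delta(B,\theta)$ and $D(B,\theta)$. The function in (1.3) is

$$
h(\theta)=\mathsf E_*\{1\wedge D(I_1,\theta)\}. \tag{2.3}
$$

It is continuous, by dominated convergence.

**Definition 2.1.** The model is *admissible* at $\theta_0$ if one of the following holds for some integer $q$.

(a) There are $\mathbb R^q$-valued functions $c$ and $\psi$ such that $\Delta_t(\theta)=c(\theta)^\top\psi(Z_t)$ for all $\theta\in\Theta$.

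(b) The function $\Delta_t$ is Lipschitz on $\Theta$ with constant $\Lambda(Z_t)$, where $\sum_{t\le n}\Lambda(Z_t)=O_P(n^\nu)$ for some $\nu>0$. In addition, there are $\epsilon>0$ and $\mathbb R^q$-valued functions $c_n,\psi_n$ such that

$$
|\Delta_t(\theta)-c_n(\theta)^\top\psi_n(Z_t)|\le R_n(Z_t)\quad\text{whenever } a(n)h(\theta)\le n^\epsilon,
$$

where $\sum_{t\le n}R_n(Z_t)=o_P(1)$.

All functions of $Z_t$ here are measurable. None of these objects is used by our procedures.

Call $\theta_0$ *identified* if $\pi\{x:g(x,\theta)\ne g(x,\theta_0)\}>0$ for every $\theta\ne\theta_0$. Say that $g$ has *polynomial growth* if it is infinitely differentiable in $\theta$ and there is a $\nu>0$ such that, for every $k\ge0$,

$$
\max_{t\le n}\sup_{\theta\in\Theta}\|\partial_\theta^k g(X_t,\theta)\|=O_P(n^\nu).
$$

**Proposition 2.1.** *Let Assumption 2.1 hold.*

*(a) The model is admissible if $g(x,\theta)=\sum_{j=1}^k b_j(\theta)\varphi_j(x)$ with arbitrary measurable $\varphi_j$.*

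*(b) The model is admissible if $g$ has polynomial growth and, for some $c,p>0$,*

$$
h(\theta)\ge c\|\theta-\theta_0\|^p,\qquad\theta\in\Theta. \tag{2.4}
$$

*(c) Let $\theta_0$ be identified. Then (2.4) holds with $p=2$ if $g(x,\cdot)$ is differentiable at $\theta_0$ and the components of $\partial_\theta g(\cdot,\theta_0)$ are linearly independent modulo $\pi$. It holds with some $p$ if each $g(x,\cdot)$ is real analytic on the interior of $\Theta$.*

**Remark 2.2.** Part (a) imposes no growth restriction and includes threshold models with known thresholds. For real chains with $\max_{t\le n}|X_t|$ of polynomial order, parts (b) and (c) include identified models built from unknown positive powers, smooth transitions and exponential autoregressive terms. In the analytic case the gradient at $\theta_0$ may be degenerate.

## 3. Main results

### 3.1. The estimator and the confidence region

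For integers $J\ge7$ and $1\le m\le J^2$, put $\ell=\lfloor2^J/(2m)\rfloor$. For $j\in\{0,2^{J+1}\}$ define $m$ blocks

$$
B_b=\bigcup\{I_i: j+(2b-1)\ell<i\le j+2b\ell\},\qquad b=1,\ldots,m. \tag{3.1}
$$

Each block consists of $\ell$ excursions and follows a gap of $\ell$ excursions. We call these the *estimation blocks* of level $m$ if $j=0$, and the *test blocks* of level $m$ if $j=2^{J+1}$.

Say that $\theta'$ *beats* $\theta$ at level $m$ if

$$
\rho(B_b,\theta)-\rho(B_b,\theta')>m
$$

for more than $m/2$ of the estimation blocks of that level. Starting from $\Theta_{J^2+1}=\Theta$, define for $m=J^2,\ldots,1$

$$
\Theta_m=\{\theta\in\Theta_{m+1}:\text{no }\theta'\in\Theta_{m+1}\text{ beats }\theta\text{ at level }m\}.
$$

These sets are compact and nested. Let $\widehat\theta^{(J)}$ be the lexicographically smallest point of the last nonempty one. Our estimator is

$$
\widehat\theta_n=\widehat\theta^{(J_n)},\qquad J_n=\lfloor\log_2N(n)\rfloor. \tag{3.2}
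$$

If $N(n)<2^7$, it is any fixed point of $\Theta$.

For the confidence region, let $c_0=8\sigma^2$, $\alpha\in(0,1)$ and $n_k=\lfloor n2^{-k}\rfloor$. For every $k\ge1$ with $N(n_k)\ge2^7$, form the test blocks of all levels with $J=J_{n_k}$. Let $\mathcal C_n$ be the set of $\theta\in\Theta$ such that

$$
\rho(B_b,\theta)-\rho(B_b,\widehat\theta_{n_k})<u_{k,m}:=c_02^{k+1}m^3/\alpha \tag{3.3}
$$

for every such $k$, every level $m$, and every test block of that level completed by time $n$.

**Theorem 3.1.** *(a) For every $n$ and every process $\{X_t\}$, recurrent or not, condition (2.1) implies*

$$
\mathsf P(\theta_0\in\mathcal C_n)\ge1-\alpha.
$$

*(b) If Assumption 2.1 holds and the model is admissible at $\theta_0$, then*

$$
a(n)h(\widehat\theta_n)=O_P(1)\qquad\text{and}\qquad\sup_{\theta\in\mathcal C_n}a(n)h(\theta)=O_P(1). \tag{3.4}
$$

**Remark 3.1.** The estimator requires only $g$, $\Theta$ and $\mathbb C$. The confidence region also requires the variance bound $\sigma^2$. Neither uses $\beta$, $\pi$, the growth of $g$ or a truncation level for the regressor.

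### 3.2. Characterization of the attainable rates

To show that (3.4) cannot be improved, we need a law for the data at every parameter value.

**Assumption 3.1.** Under $\mathsf P_\theta$, $Y_t=g(X_t,\theta)+e_t$, where $e_t$ is independent of $\mathcal F_t$. It has a fixed positive density with mean zero, variance at most $\sigma^2$ and finite Fisher information for location. The state $X_{t+1}$ is drawn from a kernel $Q(X_t,Y_t,\cdot)$. Neither $Q$ nor the law of $X_1$ depends on $\theta$.

This covers both exogenous regressors and autoregression. No recurrence is required at $\theta\ne\theta_0$.

A *rate* is a sequence of nonrandom functions $w_n:\Theta\to[0,\infty)$. Typical examples are $\|A_n(\theta-\theta_0)\|$ for matrices $A_n$, and $r_n|f(\theta)-f(\theta_0)|$ for a function $f$ of interest.

**Definition 3.1.** The rate $w_n$ is *attainable* at $\theta_0$ if, for every $\alpha\in(0,1)$, there are confidence regions $\mathcal R_n$ based on $Z_1,\ldots,Z_n$ such that

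$$
\inf_{\theta\in\Theta}\mathsf P_\theta(\theta\in\mathcal R_n)\ge1-\alpha,\qquad\sup_{\theta\in\mathcal R_n}w_n(\theta)=O_P(1)\ \text{ under }\mathsf P_{\theta_0}.
$$

The competing regions may use full knowledge of the model and may be tailored to $\theta_0$. The coverage requirement excludes superefficiency. Outer probability is understood where needed.

**Theorem 3.2.** *Let Assumption 2.1 hold at $\theta_0$, and let the model be admissible there. For any rate $w_n$, the following are equivalent.*

*(i) For all nonrandom $\theta_n\in\Theta$, $D_n(\theta_n)\to\infty$ in probability along every subsequence on which $w_n(\theta_n)\to\infty$.*

*(ii) For every $u>0$, $\limsup_n\sup\{w_n(\theta):a(n)h(\theta)\le u\}<\infty$.*

*When they hold,*

$$
w_n(\widehat\theta_n)=O_P(1)\qquad\text{and}\qquad\sup_{\theta\in\mathcal C_n}w_n(\theta)=O_P(1). \tag{3.5}
$$

*Under Assumption 3.1, they are also equivalent to:*

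*(iii) The rate $w_n$ is attainable at $\theta_0$.*

**Remark 3.2.** If (i) fails, the proof gives a subsequence with $w_n(\theta_n)\to\infty$ along which no test of $\theta_0$ against $\theta_n$ has both error probabilities tending to zero. For $w_n(\theta)=r_n|f(\theta)-f(\theta_0)|$, no estimator of $f(\theta)$ then has error $O_P(1/r_n)$ under both $\theta_0$ and $\theta_n$. Thus, in terms of rates, estimation in these models is exactly as hard as testing two simple hypotheses.

**Corollary 3.1.** *Suppose that the conditions of Theorem 3.1(b) hold.*

*(a) If (2.4) holds with $p=2$, then $\widehat\theta_n-\theta_0=O_P(a(n)^{-1/2})$.*

*(b) Let $d=1$, let $X_t$ be real with $\pi([-x,x])=O(x)$ as $x\to\infty$, and let $M_n=n/a(n)\to\infty$. Suppose that*

$$
|g(x,\theta)-g(x,\theta_0)|\ge|\theta-\theta_0|\,\kappa(|x|)
$$

*for all $\theta$ and all large $|x|$, where $\kappa$ is positive and nondecreasing and $\kappa(2x)=O(\kappa(x))$. Then*

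$$
\widehat\theta_n-\theta_0=O_P\big(\{n\kappa^2(M_n)\}^{-1/2}\big).
$$

**Remark 3.3.** These are the rates in Corollaries 3.2 and 3.3 of LTG, the second for a scalar parameter. Here one estimator attains both, feedback is allowed, and $\beta$ is unknown. Part (a) needs no integrability.

## 4. Discussions and extensions

### 4.1. General Markov likelihoods

Suppose that, given $\mathcal F_t$, the pair $(Y_t,X_{t+1})$ has density $p(\cdot\mid X_t,\theta)$ with respect to a measure that may depend on $X_t$ but not on $\theta$. Let $p$ be positive and continuous in $\theta$, and let the law of $X_1$ be fixed. This includes conditional variance models and count autoregressions. Redefine

$$
\rho_t(\theta)=-\log p(Y_t,X_{t+1}\mid X_t,\theta),\qquad
\delta_t(\theta)=1-\int\sqrt{p(\cdot\mid X_t,\theta)\,p(\cdot\mid X_t,\theta_0)}, \tag{4.1}
$$

and put $c_0=1$ and $D_n=\sum_{t\le n}\delta_t$. All other definitions are unchanged.

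**Theorem 4.1.** *With (4.1), Theorems 3.1 and 3.2 hold with condition (2.1) and Assumption 3.1 omitted. The model is admissible if (2.4) holds and there is a $\nu>0$ such that $\sum_{t\le n}\sup_\theta\|\partial_\theta^k\rho_t(\theta)\|=O_P(n^\nu)$ for every $k\ge1$.*

### 4.2. Two counterexamples

The positivity of $\beta$ cannot be dropped, and $\widehat\theta_n$ cannot be replaced by least squares. Both constructions below use a regressor that averages past errors, an idea taken from the counterexample of Lai and Wei (1982). In both, $g(x,\theta)=\theta^\top\varphi(x)$, $\Theta=[-1,1]^2$ and $\theta_0=0$.

**Proposition 4.1.** *There is such a model with standard normal errors, satisfying Assumptions 2.1(i), 2.1(ii) and 3.1, and a rate that satisfies condition (i) of Theorem 3.2 but is not attainable.*

**Proposition 4.2.** *For every $\beta\in(0,1)$, there is such a model with bounded errors, satisfying Assumption 2.1, in which $\widehat\theta_n=O_P(n^{-\beta/2})$ but the least squares estimator is inconsistent.*

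## 5. Examples

The following models are admissible by Proposition 2.1(a). We suppose that Assumption 3.1 holds.

**Example 5.1 (A change of regime).** Consider an integer version of Example 2.2 of LTG. The chain decreases by one until it reaches zero, and then jumps to an independent height $\xi\ge1$ with $\mathsf P(\xi\ge x)\sim x^{-\beta}$, $0<\beta<1$. Let $g(x,\theta)=\theta(1+x)^\lambda$ with $\lambda>-1/2$. Then $a(n)=n^\beta$ and

$$
h(\theta)\asymp\mathsf E\{1\wedge(\theta-\theta_0)^2\xi^{2\lambda+1}\}.
$$

The optimal rate is $n^{\beta/2}$, $(n^\beta\log n)^{1/2}$ or $n^{\lambda+1/2}$, according as $2\lambda+1$ is less than, equal to or greater than $\beta$.

**Example 5.2 (The gradient gives the wrong rate).** Let

$$
X_{t+1}-X_t=\theta_1X_t+(\theta_2-\theta_1^2)X_t^5+e_t,\qquad\theta_0=0.
$$

At $\theta_0$ the chain is a random walk. By Donsker's theorem, $D_n(\theta)$ is of exact order $n^2\theta_1^2+n^6(\theta_2-\theta_1^2)^2$ in probability. The optimal rates for $\theta_1$ and $\theta_2$ are therefore $n$ and $n^2$. The gradient $(x,x^5)$ suggests the rate $n^3$ for $\theta_2$, which is not attainable.

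**Example 5.3 (No fastest rate).** Let $X_{t+1}-X_t=\theta\exp(X_t)+e_t$ and $\theta_0=0$. Then $n^{-1/2}\log\sum_{t\le n}\exp(2X_t)$ converges in law to a positive variable whose support contains zero. Hence, for $r_n\to\infty$, the rate $r_n|\theta|$ is attainable if and only if $\log r_n=o(\sqrt n)$. The estimator (3.2) attains all of these rates.

## 6. Conclusions

For admissible models and chains with a positive recurrence index, the attainable rates are determined by $a(n)h(\theta)$, and one procedure attains all of them. This settles the rate problem for these models, including autoregressions and multivariate regressors. We have not derived limit distributions or optimal constants, and we make no claim of computational efficiency. Models with an unknown point of discontinuity are not covered by Proposition 2.1.

## Appendix A: Proofs

We begin with four lemmas. They hold both for the squared loss and for (4.1).

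**Lemma A.1.** *Let $S$ be a stopping time and let $\theta$ be $\mathcal F_S$-measurable. Write $B=\{S,\ldots,t\}$. There is a constant $c_1$ such that, on $\{S<\infty\}$, for $u>0$ and $0<\eta\le1/2$,*

$$
\mathsf P\{\Delta(B,\theta)\le D(B,\theta)/2-u\text{ for some }t\mid\mathcal F_S\}\le c_0/u, \tag{A.1}
$$

$$
\mathsf P\{D(B,\theta)\le\eta\text{ and }\Delta(B,\theta)\ge1\text{ for some }t\mid\mathcal F_S\}\le c_1\eta. \tag{A.2}
$$

*Proof.* For the squared loss, $\Delta=D-2M$, where $M=\sum_{s\in B}\{g(X_s,\theta)-g(X_s,\theta_0)\}e_s$. The sum $V$ of its conditional variances is at most $\sigma^2D$. The inequality of Dubins and Savage (1965) states that, for $x,y>0$,

$$
\mathsf P(M\ge x+yV\text{ at some time})\le(1+xy)^{-1}.
$$

Taking $x=u/2$ and $y=1/(4\sigma^2)$ gives (A.1). For (A.2), stop $M$ just before $D$ exceeds $\eta$, which is possible because $\delta_s$ is $\mathcal F_s$-measurable. The event forces the stopped martingale to reach $-1/4$ or below. Doob's inequality bounds its probability by $16\sigma^2\eta$.

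For (4.1), put $W_t=\exp\{-\Delta(B,\theta)/2\}$. Then $W_t/\prod_{s\in B}(1-\delta_s)$ is a positive martingale with mean one, and it is at least $\exp(-\Delta/2+D)$. The maximal inequality bounds the probability in (A.1) by $e^{-u/2}\le1/u$.

For (A.2), stop when $\Delta\ge1$, or just before $D$ exceeds $\eta$, or at a fixed horizon, whichever comes first. At this time the product is at least $1-\eta$, so $\mathsf EW\ge1-\eta$. Also $\mathsf EW^2\le1$, so $\mathsf E(1-W)^2\le2\eta$. Hence $\mathsf P(W\le e^{-1/2})\le13\eta$. Let the horizon tend to infinity. ∎

**Lemma A.2.** *There are constants $\Gamma,K,c_2$ such that, for all $\theta$, $\ell$ and $u>0$, with $B=I_1\cup\cdots\cup I_\ell$,*

$$
\mathsf P_*\{D(B,\theta)\le\ell h(\theta)/2-u\}\le\Gamma/(2u), \tag{A.3}
$$

$$
\mathsf P_*\{\Delta(B,\theta)\le\ell h(\theta)/4-K\}\le1/4, \tag{A.4}
$$

$$
\mathsf P_*\Big\{D(B,\theta)\ge1\text{ or }\max_{t\in B}\sum_{s\le t}\Delta_s(\theta)\ge1\Big\}\le c_2\sqrt{\ell h(\theta)}. \tag{A.5}
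$$

*Proof.* Let $\xi_i=1\wedge D(I_i,\theta)$, which has mean $h=h(\theta)$. By (M), $|\operatorname{Cov}(\xi_i,\xi_j)|\le h\gamma_{j-i-1}$ for $i<j$. Thus $\operatorname{Var}(\sum_{i\le\ell}\xi_i)\le\Gamma\ell h$ with $\Gamma=1+2\sum_{r\ge0}\gamma_r$.

Since $D(B,\theta)\ge\sum\xi_i$ and $(\ell h/2+u)^2\ge2\ell hu$, Chebyshev's inequality gives (A.3). Combining (A.3) at $u=4\Gamma$ with (A.1) at $u=8c_0$ gives (A.4) with $K=2\Gamma+8c_0$.

For $\eta\le1/2$, Markov's inequality gives $\mathsf P_*\{D(B,\theta)>\eta\}\le\mathsf P_*(\sum\xi_i>\eta)\le\ell h/\eta$. By (A.2), the probability in (A.5) is at most $\ell h/\eta+c_1\eta$. Minimizing over $\eta$ proves (A.5) when $\ell h\le1/4$. The remaining case is trivial if $c_2\ge2$. ∎

The next lemma makes (A.4) uniform in $\theta$. Put $A_{J,m}=\Theta$ for $m=J^2$, and $A_{J,m}=\{\theta:2^Jh(\theta)\le J^9\}$ for $m<J^2$. Fix either the estimation blocks or the test blocks. Let $G_{J,m}$ be the event that, for every $\theta\in A_{J,m}$, more than $m/2$ of the blocks of level $m$ satisfy

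$$
\Delta(B_b,\theta)>\ell h(\theta)/8-K-2. \tag{A.6}
$$

**Lemma A.3.** *If the model is admissible, then*

$$
\lim_{m_0\to\infty}\limsup_{J\to\infty}\mathsf P\Big(\bigcup_{m_0\le m\le J^2}G_{J,m}^c\Big)=0.
$$

*Proof.* By (M), the joint law of the data in the blocks of level $m$ is within $m\gamma_\ell$ of the law of $m$ independent blocks drawn from $\mathsf P_*$. Since $\ell\ge2^J/(4J^2)$, these errors sum to $o(1)$ over all levels.

Consider case (b) of Definition 2.1. Let $n=n(J)$ be the least integer with $a(n)\ge J2^J$. Regular variation gives $a(n)\sim J2^J$ and $\log n\asymp J$. Therefore the event

$$
\Omega_J=\Big\{N(n)\ge3\cdot2^J,\ \sum_{t\le n}\Lambda(Z_t)\le n^{\nu+1},\ \sum_{t\le n}R_n(Z_t)\le1\Big\}
$$

has probability tending to one. On $\Omega_J$ all blocks end by time $n$.

*The level $m=J^2$.* Partition $\Theta$ into $e^{O(J)}$ cells of diameter at most $n^{-\nu-1}$. In each cell choose a point $\theta'$ at which $h$ is at least half of its supremum over the cell. For independent blocks, (A.4) and Hoeffding's inequality show that $\Delta(B_b,\theta')>\ell h(\theta')/4-K$ for more than $m/2$ blocks, except with probability $e^{-m/8}$. On $\Omega_J$, those blocks satisfy (A.6) throughout the cell. Hence

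$$
\mathsf P(\Omega_J\cap G_{J,J^2}^c)\le e^{O(J)-J^2/8}+o(1)\to0.
$$

*The levels $m<J^2$.* For large $J$, every $\theta\in A_{J,m}$ satisfies $a(n)h(\theta)\le n^\epsilon$. Define

$$
\Psi(B)=\sum_{t\in B}\psi_n(Z_t),\qquad H_\theta=\{z\in\mathbb R^q:c_n(\theta)^\top z\le\ell h(\theta)/4-K-1\}.
$$

A block drawn from $\mathsf P_*$ has $\sum_{t\in B}R_n(Z_t)>1$ with probability at most $\mathsf P(\Omega_J^c)+\gamma_\ell$. By (A.4), $\mathsf P_*\{\Psi(B)\in H_\theta\}\le1/3$ for large $J$, uniformly in $m$ and $\theta\in A_{J,m}$.

We use the VC inequality [Devroye, Györfi and Lugosi (1996), Theorem 12.5 and Chapter 13]. For $m$ i.i.d. vectors in $\mathbb R^q$, the empirical frequencies of all half-spaces are within $1/7$ of their probabilities, except with probability at most

$$
v_m=8(m+1)^{q+1}e^{-m/1568}.
$$

Outside this exceptional event, every $H_\theta$ contains fewer than $m/2$ of the vectors $\Psi(B_b)$. On $\Omega_J$, each block with $\Psi(B_b)\notin H_\theta$ satisfies (A.6). Thus $\mathsf P(\Omega_J\cap G_{J,m}^c)\le v_m+m\gamma_\ell$. The lemma follows because $\sum_mv_m<\infty$.

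In case (a) of Definition 2.1, the half-space argument applies at every level, on all of $\Theta$, with zero remainder. ∎

**Lemma A.4.** *Let $\theta_n\in\Theta$ be nonrandom. The following statements hold along any subsequence.*

*(a) If $a(n)h(\theta_n)\to\infty$, then $D_n(\theta_n)\to\infty$ in probability.*

*(b) If $a(n)h(\theta_n)$ is bounded, there are constants $M,p_0>0$ such that, for all large $n$,*

$$
\mathsf P\Big\{D_n(\theta_n)\le M,\ \sum_{t\le n}\Delta_t(\theta_n)\le M\Big\}\ge p_0.
$$

*Proof.* Put $\ell=\lfloor\eta a(n)\rfloor$, where $\eta>0$ is small.

(a) The limit inferior of $\mathsf P\{N(n)\ge2\ell\}$ tends to one as $\eta\to0$. For fixed $\eta$, the discrepancy over excursions $\ell+1,\ldots,2\ell$ diverges in probability, by (M) and (A.3) with $u=\ell h(\theta_n)/4$.

(b) Fix $\eta$ so that $c_2\sqrt{\ell h(\theta_n)}\le1/16$, and fix $r$ with $\gamma_r\le1/16$. Since $\beta>0$, there is a $\tau\in(0,1/2)$ such that, for large $n$,

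$$
\mathsf P(T_{r+\ell+1}-T_{r+1}<\tau n)\le\mathsf P(T_{r+1}>\tau n)+\mathsf P\{N(\lfloor2\tau n\rfloor)\ge\ell\}\le1/16.
$$

By (M), a block of $\ell$ excursions drawn from $\mathsf P_*$ is shorter than $\tau n$ with probability at most $1/8$.

Divide the excursions after the $r$th into consecutive blocks of $\ell$, with no gaps. For $k\ge1$, let $E_k$ be the event that block $k$ has length at least $\tau n$, has discrepancy less than one at $\theta_n$, and has all partial sums of $\Delta_t(\theta_n)$ less than one. By (A.5) and (M), $\mathsf P(E_1^c)\le1/4$. For large $n$ and $k\ge2$, the same bound holds for $E_k^c$ conditionally on the past at the start of block $k-1$.

By continuity and compactness, we can choose $M_0$ so that

$$
E_0=\Big\{\sum_{t<T_{r+1}}\sup_\theta\big(|\Delta_t(\theta)|+\delta_t(\theta)\big)\le M_0\Big\}
$$

has probability at least $1/2$. Put $q_k=\mathsf P(E_0\cap\cdots\cap E_k)$. Then $q_1\ge q_0-1/4\ge q_0/2$, and

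$$
q_k\ge q_{k-1}-q_{k-2}/4,\qquad k\ge2.
$$

Induction, as in the Lovász local lemma, gives $q_k\ge q_{k-1}/2$. Take $k=\lceil1/\tau\rceil$. On $E_0\cap\cdots\cap E_k$, the initial segment and the first $k$ blocks cover $\{1,\ldots,n\}$. The claim follows with $M=M_0+k$ and $p_0=2^{-k-1}$. ∎

**Proof of Theorem 3.1.** (a) Both $J_{n_k}$ and $\widehat\theta_{n_k}$ are $\mathcal F_{n_k}$-measurable. Since $2^{J_{n_k}+1}>N(n_k)$, each associated test block starts at a stopping time after $n_k$. It excludes $\theta_0$ only if $\Delta(B_b,\widehat\theta_{n_k})\le-u_{k,m}$. The proof of (A.1) used no Markov property, so

$$
\mathsf P(\theta_0\notin\mathcal C_n)\le\sum_{k\ge1}\sum_{m\ge1}\frac{mc_0}{u_{k,m}}=\frac\alpha2\sum_{m\ge1}m^{-2}\le\alpha.
$$

(b) *The estimator.* First let $J$ be nonrandom. Fix $m_0\ge K+2$, and suppose that $G_{J,m}$ holds for the estimation blocks whenever $m_0\le m\le J^2$. We show by downward induction that, at these levels,

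$$
\theta_0\in\Theta_m\subset\{\theta:2^Jh(\theta)\le64m^2\}. \tag{A.7}
$$

At each step we have $\theta_0\in\Theta_{m+1}\subset A_{J,m}$. By (A.6), every $\theta\in\Theta_{m+1}$ has $\Delta(B_b,\theta)>-m$ on a strict majority of blocks, so it does not beat $\theta_0$. If also $\ell h(\theta)\ge16m$, then (A.6) shows that $\theta_0$ beats $\theta$. As $\ell\ge2^J/(4m)$, this proves (A.7).

In particular $\Theta_{m_0}$ is nonempty, so it contains $\widehat\theta^{(J)}$. Lemma A.3 now gives

$$
2^Jh(\widehat\theta^{(J)})=O_P(1)\qquad\text{as }J\to\infty. \tag{A.8}
$$

To pass to random $J$, note that $J_n-\log_2a(n)=O_P(1)$. With probability arbitrarily close to one, $J_n$ therefore lies in a nonrandom set of bounded size whose elements tend to infinity. A union bound over this set turns (A.8) into the first assertion of (3.4).

*The confidence region.* Given $\varepsilon>0$, use $\beta>0$ to fix $k$ such that $\mathsf P\{N(n)\ge3N(n_k)\}\ge1-\varepsilon$ for large $n$. On this event, all test blocks associated with $k$ are complete by time $n$.

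For nonrandom $J$, let $\mathcal C^{(J)}$ be the set defined by (3.3) for this $k$, using $\widehat\theta^{(J)}$ and all test blocks for $J$. Let $F_{J,m}$ be the event that $\Delta(B_b,\widehat\theta^{(J)})<1$ for at least $m/2$ test blocks of level $m$. Condition on $\mathcal F_{T_{2^J+1}}$, and apply (M), (A.5) and Markov's inequality. This gives

$$
\mathsf P(F_{J,m}^c)\le2\gamma_{2^J}+2\,\mathsf E\Big[1\wedge c_2\{2^Jh(\widehat\theta^{(J)})/m\}^{1/2}\Big].
$$

By (A.8), the bound tends to zero when both $J$ and $m$ tend to infinity.

Suppose that $F_{J,m}$ holds and that $G_{J,m}$ holds for the test blocks. For each $\theta\in A_{J,m}$, some block then satisfies both (A.6) and $\Delta(B_b,\widehat\theta^{(J)})<1$. If $\theta$ also belongs to $\mathcal C^{(J)}$, it follows from (3.3) that

$$
2^Jh(\theta)\le32m(u_{k,m}+K+3). \tag{A.9}
$$

At $m=J^2$ the right side is $O(J^8)$. Thus $\mathcal C^{(J)}\subset\{\theta:2^Jh(\theta)\le J^9\}$ with probability tending to one. We may then apply (A.9) at a large fixed $m$, which gives $\sup_{\mathcal C^{(J)}}2^Jh=O_P(1)$. The same union bound as before allows $J=J_{n_k}$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

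**Proof of Theorem 3.2.** Condition (ii) says that $a(n)h(\theta_n)\to\infty$ along every subsequence on which $w_n(\theta_n)\to\infty$. Lemma A.4 shows that this is equivalent to (i). Conditions (ii) and (3.4) imply (3.5). Under Assumption 3.1, Theorem 3.1(a) applies at every $\theta$, so (iii) follows.

Suppose now that (ii) fails. Along some subsequence, $w_n(\theta_n)\to\infty$ while $a(n)h(\theta_n)$ is bounded. Under Assumption 3.1 the model has the form of Section 4.1, with dominating measure $dy\,Q(x,y,dx')$. If $\mathcal I$ is the Fisher information of the error density, the discrepancy in (4.1) is at most $\mathcal I\{g(X_t,\theta)-g(X_t,\theta_0)\}^2/8$. Hence Lemma A.4(b) applies to the likelihood loss. It shows that

$$
\mathsf P_{\theta_0}\big(d\mathsf P_{\theta_n}/d\mathsf P_{\theta_0}\ge e^{-M}\big)\ge p_0, \tag{A.10}
$$

where the likelihood ratio is that of $Z_1,\ldots,Z_n$.

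Let $\mathcal R_n$ be any regions with $\sup_{\mathcal R_n}w_n=O_P(1)$ under $\theta_0$. Then $\mathsf P_{\theta_0}(\theta_n\in\mathcal R_n)\to0$, and (A.10) gives

$$
\mathsf P_{\theta_n}(\theta_n\notin\mathcal R_n)\ge e^{-M}\{p_0-o(1)\}.
$$

Coverage therefore fails for $\alpha<e^{-M}p_0$, so (iii) fails. ∎

**Proof of Proposition 2.1.** Part (a) follows by expanding the square.

For (b), note that $\sum_{t\le n}|e_t|=O_P(n)$. Polynomial growth therefore gives

$$
\sum_{t\le n}\sup_\theta\|\partial_\theta^k\rho_t(\theta)\|=O_P(n^{2\nu+1})\qquad\text{for every }k\ge1.
$$

The case $k=1$ is the Lipschitz condition. Take $\epsilon=\beta/2$. By (2.4), $a(n)h(\theta)\le n^\epsilon$ implies $\|\theta-\theta_0\|=O(n^{-\beta/(3p)})$. Expand $\Delta_t$ at $\theta_0$ to degree $k-1$, where $k\beta/(3p)>2\nu+1$. The summed remainder is $o_P(1)$, and the number of monomials is fixed. This verifies Definition 2.1(b).

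For (c), let $\mu$ be the law, under $\mathsf P_*$, of the state at a uniformly chosen time in $I_1$. By (2.2), $\mu$ and $\pi$ have the same null sets. Also

$$
h(\theta)\ge\int1\wedge\{g(x,\theta)-g(x,\theta_0)\}^2\,\mu(dx). \tag{A.11}
$$

Thus the continuous function $h$ is positive away from $\theta_0$. Let $\theta\to\theta_0$ with $(\theta-\theta_0)/\|\theta-\theta_0\|\to v$. In the differentiable case, Fatou's lemma gives

$$
\liminf\frac{h(\theta)}{\|\theta-\theta_0\|^2}\ge\int\{v^\top\partial_\theta g(x,\theta_0)\}^2\mu(dx)>0.
$$

Compactness yields (2.4) with $p=2$.

In the analytic case, draw $x_1,x_2,\ldots$ independently from $\mu$, and put $f_j(\theta)=g(x_j,\theta)-g(x_j,\theta_0)$. Each $\theta\ne\theta_0$ has a neighborhood, in a countable base, on which $f_1$ has no zero with positive probability. Hence $\theta_0$ is almost surely the only common zero of the $f_j$.

The ring of functions real analytic near a closed cube is Noetherian [Frisch (1967)]. Apply this on a small cube centered at $\theta_0$, and use compactness outside its interior. It follows that $F_k=\sum_{j\le k}f_j^2$ vanishes only at $\theta_0$ for some finite $k$. The inequality of Łojasiewicz (1965) at an isolated zero gives $1\wedge F_k(\theta)\ge c\|\theta-\theta_0\|^p$ on $\Theta$ for some $c,p>0$. By countability, this holds with nonrandom $k,c,p$ on an event of positive probability. Since (A.11) gives $kh(\theta)\ge\mathsf E\{1\wedge F_k(\theta)\}$, (2.4) follows. ∎

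**Proof of Theorem 4.1.** The proofs of Theorems 3.1 and 3.2 use the loss only through its continuity and Lemmas A.1–A.4. For (4.1), inequality (A.10) follows directly from Lemma A.4(b). The last assertion is the Taylor argument used for Proposition 2.1(b). ∎

**Proof of Corollary 3.1.** Part (a) follows from (3.4).

For (b), fix $r$, $A$ and $\eta$. On $\{N(n)<Aa(n)\}$, the times $T_{r+1},\ldots,n$ lie in the $\lceil Aa(n)\rceil$ excursions that follow the $r$th. By (M), (2.2) and Markov's inequality, the probability that $|X_t|\le\eta M_n$ for more than $n/2$ times $t\le n$ is at most

$$
\mathsf P\{N(n)\ge Aa(n)\}+\gamma_r+O(A\eta)+o(1).
$$

This is arbitrarily small for suitable $r$, $A$ and $\eta$. Outside this event, $D_n(\theta)\ge n(\theta-\theta_0)^2\kappa^2(\eta M_n)/2$ for all $\theta$. Since $\kappa(\eta M_n)\asymp\kappa(M_n)$, condition (i) of Theorem 3.2 holds for $w_n(\theta)=\sqrt n\,\kappa(M_n)|\theta-\theta_0|$. ∎

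**Proof of Proposition 4.1.** *The model.* The chain starts at an atom $0$, with $\mathbb C=\{0\}$ and $\varphi(0)=0$. From there it begins a run of type $k\ge1$ with probability proportional to $1/k!$. This run passes through states $(k,s,z_s)$, $s=1,\ldots,L_k$, and then returns to $0$. Numbering responses within the run, set

$$
z_1=0,\qquad z_{s+1}=z_s+Y_s/(s+1),\qquad\varphi(k,s,z)=r_k(1,z)^\top.
$$

Let $S_k$ be the starting time of the first run of type at least $k$. That run has type $k$ with probability tending to one. The law of the earlier data involves only the $r_j,L_j$ with $j<k$. We can therefore choose $r_k\ge1$ and $L_k\uparrow\infty$ recursively so that, under $\theta_0$,

$$
S_k/L_k=o_P(1),\qquad r_k^{-2}\sum_{t<S_k}\|\varphi(X_t)\|^2=o_P(1). \tag{A.12}
$$

We work along $n=L_k$.

*Condition (i).* In an infinitely long run under $\theta_0$, the sequence $z_s=\sum_{j<s}e_j/(j+1)$ is almost surely bounded. The variables $\inf_c\sum_{2^j\le s<2^{j+1}}(z_s-c)^2$ are independent. By Brownian scaling they converge in law to a positive variable, so their sum diverges almost surely. Bounding the smallest eigenvalue below by the determinant divided by the trace gives

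$$
\lambda_{\min}\Big\{\sum_{s\le L}(1,z_s)^\top(1,z_s)\Big\}\ge\frac{\inf_c\sum_{s\le L}(z_s-c)^2}{1+\sup_sz_s^2}\to\infty.
$$

By (A.12), there are constants $\omega_k\to\infty$ such that, with probability tending to one, $D_n(\theta)\ge r_k^2\omega_k^2\|\theta\|^2$ for all $\theta$. Put $w_n(\theta)=r_k\omega_k\|\theta\|$ for $n=L_k$, and $w_n=0$ for other $n$. Then (i) holds.

*Nonattainability.* Consider the parameters $\theta_{k,v}=(v,-1)^\top/r_k$. In a run of type $k$,

$$
Y_s+z_s=v+e_s,\qquad z_s=s^{-1}\sum_{j<s}(Y_j+z_j).
$$

If $v$ is standard normal, its conditional law given $Y_1,\ldots,Y_{s-1}$ is $\mathsf N(z_s,1/s)$. The $Y_s$ are then independent $\mathsf N(0,1+1/s)$ variables. Since $\sum s^{-2}<\infty$, Kakutani's theorem shows that their joint law on $\mathbb R^\infty$ is equivalent to the i.i.d. $\mathsf N(0,1)$ law, which is their law under $\theta_0$. Conditioning on $|v|\le1$ preserves absolute continuity.

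Let $\overline{\mathsf P}_k$ be the mixture of the laws of $Z_1,\ldots,Z_n$ under $\theta_{k,v}$, with this conditioned law for $v$. By (A.12), the likelihood ratio of the data before $S_k$ tends to one in $\mathsf P_{\theta_0}$-probability, uniformly in $|v|\le1$. The corresponding laws thus merge in total variation. Given the parameter, runs are independent, so $\overline{\mathsf P}_k$ is contiguous to $\mathsf P_{\theta_0}$.

Any regions $\mathcal R_n$ with coverage $1-\alpha$ satisfy $\overline{\mathsf P}_k(\sup_{\mathcal R_n}w_n\ge\omega_k)\ge1-\alpha$. By contiguity, the probability of this event under $\theta_0$ does not tend to zero. Hence $w_n$ is not attainable. ∎

**Proof of Proposition 4.2.** Let the errors be independent random signs. From an atom $0$, the chain begins a run of independent length $L\ge1$, with $\mathsf P(L\ge x)\sim x^{-\beta}$. It passes through states $(L,s,z_s)$, $s=1,\ldots,L$, with $z_1=0$ and $z_{s+1}=z_s+2^{-s}Y_s$, and then returns to $0$. Assumption 2.1 holds with $\mathbb C=\{0\}$ and $a(n)=n^\beta$.

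Put $L_1=2$ and $L_{k+1}=2^{L_k^2}$. Call a run *active* if $L\in[L_k,2L_k]$ for some $k$. In active runs let $\varphi=2^s(1,z_s)^\top$. Let $\varphi=(1,0)^\top$ at the atom, $\varphi=(0,1)^\top$ at the first step of an inactive run, and $\varphi=0$ elsewhere. Then (2.4) holds with $p=2$, and Corollary 3.1 gives $\widehat\theta_n=O_P(n^{-\beta/2})$.

Take $n=AL_k$ for a large fixed integer $A$, and consider the runs of length at least $L_k$. The expected starting time of the first is $O(L_k)$. With probability bounded away from zero, the first has length $L\le2L_k$ and ends by time $n$, while the second has length in $[n,L_{k+1})$. On this event, the observations outside the first of these runs contribute at most $O_P(n^\beta16^{L_{k-1}})=o_P(n)$ to the total excess loss, uniformly on $\Theta$.

Within that run, put

$$
u_s=\sum_{j=s}^L2^{s-j}e_j,\qquad v_s=2^s(\theta_1+\theta_2z_{L+1}).
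$$

Then $\theta^\top\varphi=v_s-\theta_2u_s$, and the excess loss of the run is

$$
\|v\|^2-2\langle v,\theta_2u+e\rangle+\theta_2^2\|u\|^2+2\theta_2\langle u,e\rangle.
$$

Since $|\theta_2u_s+e_s|\le3$ and $\sum|v_s|\le2\|v\|$, the first two terms sum to at least $-36$. They vanish at $\theta_1=-\theta_2z_{L+1}\in[-1,1]$. Moreover, $\|u\|^2/L\to4/3$ and $\langle u,e\rangle/L\to1$ in probability.

The total excess loss, minimized over $\theta_1$, is therefore $L(4\theta_2^2/3+2\theta_2)+o_P(L)$, uniformly in $\theta_2$. On events of probability bounded away from zero, the second coordinate of the least squares estimator thus tends to $-3/4$. ∎
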